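\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Id{\operatorname{Id}}
\def\dist{\operatorname{dist}}

\title{A Counting Proof of the $\Omega((n\log n)/R)$ Fourier Transform Lower Bound
in the $R$-Well Conditioned Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ailon (2014) proved that an in-place linear circuit for any scaling of the Fourier
transform needs $\Omega(R^{-1}n\log n)$ rotations if each of its intermediate
transformations has condition number at most $R$. His proof, like its later
simplification, bounds the effect of a rotation on the ``quasi-entropy'' of a matrix
of signed ``quasi-probabilities''.

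We prove the same theorem without entropy. The quasi-probabilities form a flow along
the wires of the circuit, and each wire carries at most $R$ units. The Fourier
transform makes every input spread one unit thinly over the outputs, most of which are
$\Omega(\log n)$ wires away. Hence there must be $\Omega(R^{-1}n\log n)$ wires. The
complete proof uses one application of Cauchy-Schwarz and a count of the vertices in a
ball of a graph of degree four.

A few more lines recover Ailon's bounds for circuits with extra space.
\end{abstract}

\section{Introduction}

The normalized discrete Fourier transform (DFT) of order $n$ is the unitary map on
$\C^n$ whose matrix has entries $n^{-1/2}e^{-2\pi i k\ell/n}$, for $0\leq k,\ell<n$.
Cooley and Tukey \cite{CT65} showed how to apply it in $O(n\log n)$ linear steps.
Matching lower bounds are known in restricted models. Morgenstern \cite{Mor73} used
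determinants to obtain one for the unnormalized transform when all coefficients are
bounded. Papadimitriou \cite{Pap79} obtained one over finite fields, in a model based
on information flow networks. Some restriction is needed: a recent preprint of OpenAI
\cite{OAI26} computes the DFT in $o(n\log n)$ operations with unrestricted complex
coefficients.

Ailon \cite{Ail13} proved an $\Omega(n\log n)$ bound for the normalized transform,
computed in place by $2\times 2$ unitary gates. In \cite{Ail14} he also allowed
multiplication of a variable by any nonzero constant, provided that the composition
$M_t$ of the first $t$ gates always has condition number at most $R$. The main theorem
there gives an $\Omega(R^{-1}n\log n)$ bound for every scaling of the transform. Its
proof attaches to $M_t$ the \emph{quasi-probabilities}
\begin{equation}\label{eq:P}
P_t(i,j) = M_t(i,j)\,M_t^{-1}(j,i)\ ,
\end{equation}
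which may be negative, and follows the \emph{quasi-entropy}
$-\sum_{i,j}P_t(i,j)\log|P_t(i,j)|$ through the computation.

The difficulty in that approach is to show that a rotation changes the quasi-entropy
by only $O(R)$. A term-by-term estimate loses a factor of $\log n$, so one has to
exhibit a cancellation among the logarithms and bound what remains. In
\cite[Section~4]{Ail14} this is done by locating the extrema of a function of the
rotation angle. The simplest proof we know of in the literature is Ailon's later one
\cite{Ail15}, which uses instead a bound on the quasi-entropy of a pair of unit
vectors. Estimates of the same kind underlie \cite{Ail16,AY16}.

This work gives a proof in which no such estimate occurs. It appears in full in
Section~\ref{sec:main}. Section~\ref{sec:space} extends it to circuits with extra
memory.

\subsection{The Transforms Considered}

As in \cite{Ail14}, we work over $\R$, and the $n\times n$ matrix $F$ is either
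\begin{enumerate}
\item the normalized DFT of order $n/2$, with real and imaginary parts held in
separate coordinates, or
\item the normalized Walsh-Hadamard matrix, whose entries are $\pm n^{-1/2}$.
\end{enumerate}
In both cases
\begin{equation}\label{eq:flat}
F \mbox{ is orthogonal, and } F(i,j)^2\leq 2/n \mbox{ for all } i,j\ .
\end{equation}
We use nothing else about $F$, so the normalized cosine transform is covered too.

\subsection{Our Main Technique: Distance as a Potential Function}

Draw the circuit as a graph whose vertices are the inputs and the rotations, and whose
edges are the wires between them. Read $P_t(i,j)$ as the amount of ``commodity $j$''
held by variable $i$ at time $t$. At the start, one unit of commodity $j$ sits at
input $j$. A rotation pulls the holdings of two variables across one wire each, and
then redistributes them without changing the total of any commodity. A variable holds
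at most $R$ units in absolute value, so a rotation adds at most $2R$ to the total
distance between the commodities and their sources.

At the end, output $i$ holds $F(i,j)^2\leq 2/n$ units of commodity $j$. Few outputs
are close to input $j$, because the graph has degree at most four. The total distance
is therefore $\Omega(n\log n)$, and the theorem follows.

The total distance is \emph{linear} in $P_t$, which is why a gate is easy to analyze.
Negative quasi-probabilities need no separate treatment: they are flow in the backward
direction, and we measure distance in the undirected graph.

\subsection{A Note on Earlier Ideas}

The quasi-probabilities, their invariance under constant gates, and the use of
Cauchy-Schwarz to bring in $R$ all come from \cite{Ail14}. The same matrix is known in
control theory as the relative gain array \cite{Bri66}. The conservation of sums under
a rotation is also what drives the cancellation in the entropy proofs, and is explicit
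in \cite{AY16}.

Comparing the capacity of a bounded degree graph with the distance a flow must travel
is a standard argument for multicommodity flows; see Leighton and Rao \cite{LR99}.
Afshani, Freksen, Kamma and Larsen \cite{AFKL19} applied it to Boolean circuits for
multiplication, assuming a network coding conjecture to obtain the flow. The recent
paper \cite{Ail26} also replaces entropy by a count of short paths. It combines the
count with spectral methods, and its theorem concerns circuits made of rotations only.

\subsection{Contribution and Limitations}

Our contribution is the observation that Ailon's quasi-probabilities already are a
multicommodity flow of congestion at most $R$, so that the standard distance count
applies unconditionally. This removes the main lemma of \cite{Ail14} from the proof,
and with it all analysis of the function $x\log|x|$. It also removes the two further
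entropy lemmas which that paper needs for extra space.

We do not improve the dependence on $R$. The bound is superlinear only for
$R=o(\log n)$. Moreover, \cite{Ail26} reports an $\Omega(n\sqrt{\log n})$ lower bound
by OpenAI for unrestricted linear circuits, which the theorem exceeds only for
$R=o(\sqrt{\log n})$. None of the cited results is used below.

\section{The Model of Computation}\label{sec:model}

The model is that of \cite{Ail14}. Write $[n]=\{1,\dots,n\}$. A circuit holds $n$ real
variables, which initially contain the input, and applies $m$ gates to them in order.
A \emph{rotation} acts on two variables, multiplying the pair by a matrix
$$\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}\ .$$
A \emph{constant} gate acts on one variable, multiplying it by a nonzero real number.
Let $M_t$ be the invertible matrix that maps the input to the contents of the variables
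after $t$ gates. Thus $M_0=\Id$, and the circuit \emph{computes} $M_m$.

\begin{defn}
For $R\geq 1$, a circuit is \emph{$R$-uniformly well conditioned} if
$\|M_t\|\cdot\|M_t^{-1}\|\leq R$ for $t=0,\dots,m$, where $\|\cdot\|$ denotes the
spectral norm.
\end{defn}

\section{The Main Result}\label{sec:main}

The following is Theorem~3.1 of \cite{Ail14}, with an explicit constant.

\begin{thm}\label{thm:main}
Suppose that an $R$-uniformly well conditioned circuit with $T$ rotations computes
$cF$, for some $c\neq 0$. Then
$$T\ \geq\ \frac{3n}{8R}\,\log_5\frac n{16}\ =\ \Omega(R^{-1}n\log n)\ .$$
\end{thm}

\begin{proof}
We may assume that $r=\log_5(n/16)$ is positive. Define $P_t$ by (\ref{eq:P}). By
Cauchy-Schwarz, applied to row $i$ of $M_t$ and column $i$ of $M_t^{-1}$,
\begin{equation}\label{eq:capacity}
\sum_j|P_t(i,j)|\ \leq\ \|M_t\|\cdot\|M_t^{-1}\|\ \leq\ R\ .
\end{equation}
Let $I$ be the set of variables on which gate $t$ acts. The gate and its inverse agree
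with the identity outside the block $I\times I$. So for $i\notin I$, the step from
$t-1$ to $t$ changes neither row $i$ of $M$ nor column $i$ of $M^{-1}$, and hence does
not change row $i$ of $P$. Since every column sum
$\sum_iP_t(i,j)=(M_t^{-1}M_t)(j,j)$ equals $1$ at all times,
\begin{equation}\label{eq:conserve}
\sum_{i\in I}P_t(i,j)=\sum_{i\in I}P_{t-1}(i,j)\qquad\mbox{for all } j\ .
\end{equation}

Form an undirected graph whose vertices are the inputs and the rotations. For each
variable $i$, draw a path that starts at input $i$ and visits, in order, the rotations
acting on $i$. Each vertex lies on at most two of these paths, so it has at most four
neighbors. Let $v_t(i)$ be the last rotation acting on $i$ among the first $t$ gates,
or input $i$ if there is none. Define
$$d_j(v)=\min\{r,\ \dist(\mbox{input } j,\,v)\}\ ,\qquad
D_t=\sum_{j=1}^n\sum_i P_t(i,j)\,d_j(v_t(i))\ ,$$
where $\dist$ is graph distance (infinite between different components). The values of
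$d_j$ at adjacent vertices differ by at most $1$. Since $P_0=\Id$, we have $D_0=0$.

A constant gate leaves $D$ unchanged, because $v_t=v_{t-1}$ and, by
(\ref{eq:conserve}), $P_t=P_{t-1}$. If gate $t$ is a rotation $g$, then for both
$i\in I$ the vertex $v_t(i)=g$ is adjacent to $v_{t-1}(i)$. By (\ref{eq:conserve}) and
then (\ref{eq:capacity}),
\begin{equation}\label{eq:step}
D_t-D_{t-1}=\sum_{i\in I}\sum_{j=1}^n
P_{t-1}(i,j)\,\bigl[d_j(g)-d_j(v_{t-1}(i))\bigr]\ \leq\ 2R\ .
\end{equation}

Finally, $M_m^{-1}=c^{-1}F^{\top}$, so $P_m(i,j)=F(i,j)^2$. Fix $j$. Increasing the
radius of a ball by one multiplies its size by at most $5$, so at most $5^r=n/16$
vertices $v$ have $d_j(v)<r$. Each of them equals $v_m(i)$ for at most two indices $i$.
By (\ref{eq:flat}), these indices contribute at most $\frac n8\cdot\frac2n=\frac14$ to
the sum $\sum_iF(i,j)^2=1$. All other indices have $d_j(v_m(i))=r$, and so
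\begin{equation}\label{eq:far}
\sum_{i=1}^nF(i,j)^2\,d_j(v_m(i))\ \geq\ \frac34\,r\ .
\end{equation}
Summing (\ref{eq:far}) over $j$ and (\ref{eq:step}) over the rotations gives
$\frac34nr\leq D_m\leq 2RT$.
\end{proof}

The proof never uses the orthogonality of a rotation. It holds as written for arbitrary
invertible gates on two variables.

\section{Circuits with Additional Space}\label{sec:space}

Now give the circuit $N$ more variables, initially zero. The matrices $M_t$ have order
$n+N$, and the conditioning requirement applies to these larger matrices. The extra
variables may end up holding ``garbage'' $Bx$, where $x\in\R^n$ is the input.

The next statement contains Theorems~5.1 and~5.3 of \cite{Ail14}. Those are stated for
$N\leq n\log n$. The first assumes $B=0$. The second treats the Walsh-Hadamard matrix,
with an unspecified constant smaller than our $1/4$.

\begin{thm}\label{thm:space}
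Consider an $R$-uniformly well conditioned circuit on $n+N$ variables with $T$
rotations. Suppose that the first $n$ columns of $M_m$ are
$\left(\begin{smallmatrix}cF\\B\end{smallmatrix}\right)$, where $c\neq0$ and
$\|B\|\leq|c|/(4R)$. Then
$$T\ \geq\ \frac n{8R}\,\log_5\frac n{16}\ .$$
\end{thm}

\begin{proof}
Take $r>0$ as before, and build the graph on all $n+N$ variables. In the definition of
$D_t$, let $i$ range over $[n+N]$ and $j$ over $[n]$. The proofs of $D_m\leq2RT$ and of
(\ref{eq:far}) are unchanged, so it suffices to show that $D_m\geq nr/4$.

Dividing $M_m$ by $c$ changes neither $P_m$ nor the condition number, so in estimating
$P_m$ we may take $c=1$. Then $\|M_m\|\geq\|F\|=1$, and hence $\|M_m^{-1}\|\leq R$.
Write the first $n$ rows of $M_m^{-1}$ as $(X\ \ Y)$, with $X$ square. We have
$\|Y\|\cdot\|B\|\leq1/4$ and $XF+YB=\Id$. Thus $X=F^\top-E$, where $E=YBF^\top$ has
norm at most $1/4$. For $j\in[n]$,
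\begin{align*}
P_m(i,j)&=F(i,j)^2-F(i,j)E(j,i) &&(i\in[n])\ ,\\
P_m(n+k,j)&=B(k,j)Y(j,k) &&(k\in[N])\ .
\end{align*}
By Cauchy-Schwarz,
$$\sum_{i=1}^n|F(i,j)E(j,i)|+\sum_{k=1}^N|B(k,j)Y(j,k)|
\ \leq\ \|E\|+\|B\|\cdot\|Y\|\ \leq\ \frac12\ .$$
Since $0\leq d_j\leq r$, it follows from (\ref{eq:far}) that each $j\in[n]$ contributes
at least $\frac34r-\frac12r=\frac14r$ to $D_m$.
\end{proof}

\subsection{Future Work}

The flow viewpoint suggests two questions.
\begin{enumerate}
\item The condition number enters Theorem~\ref{thm:main} only as the capacity
(\ref{eq:capacity}) of a wire. Can the same demands always be routed in the same graph
with capacity $O(\sqrt R)$? This would give an $\Omega(R^{-1/2}n\log n)$ bound, which
\cite{Ail16} obtains under a stronger, algebraic conditioning hypothesis.
\item Does the $\Omega(R^{-1}n\log n)$ bound of Theorem~\ref{thm:space} hold under the
weaker assumption $\|B\|\leq|c|$? This is a special case of a question in \cite{Ail14}.
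\end{enumerate}

\end{document}
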